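\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathabx}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\bi}{\overline{\iota}}

\begin{document}
\title[Subordination operators by gluing]
{A short proof of operatorial subordination for free multiplicative convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenczewski realized subordination for the free multiplicative convolution by
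operators on the free product of Hilbert spaces, and he related five
multiplicative convolutions to walks on `loop products' of graphs. We give a
short proof of both theorems. It rests on one computation, in which a product
of two `glued' operators is applied to an explicit vector. No cumulants,
expansions of mixed moments or inverse transforms are needed, and the
subordination property itself is obtained along the way.
\end{abstract}

\section{Introduction}

The free multiplicative convolution $\mu_1\boxtimes\mu_2$ of Voiculescu [12]
is the distribution of a product of two free random variables. For probability
measures on $\Rp=[0,\infty)$, it is conveniently described by the transforms
$\eta_\mu$ and $\rho_\mu$, where
\begin{equation}\label{eta}
\frac{1}{1-\eta_\mu(z)}=\int\frac{d\mu(t)}{1-zt},\qquad
\eta_\mu(z)=z\rho_\mu(z).
\end{equation}
Following Voiculescu's work on the additive case [13], Biane [3] proved that
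$\eta_{\mu_1\boxtimes\mu_2}$ is subordinate to $\eta_{\mu_1}$. For
$\mu_1,\mu_2\neq\delta_0$, this can be stated as the existence of a unique
probability measure $\sigma$ on $\Rp$ with
\begin{equation}\label{sub}
\eta_{\mu_1\boxtimes\mu_2}=\eta_{\mu_1}\circ\eta_{\sigma}
\quad\text{on }\C\setminus\Rp .
\end{equation}
Lenczewski [10] called $\sigma$ the {\it s-free multiplicative convolution}
$\mu_2\boxslash\mu_1$. For compactly supported $\mu$ with mean $\mu(X)$, he
completed the definition by
\begin{equation}\label{deg}
\delta_0\boxslash\mu=\delta_0,\qquad \mu\boxslash\delta_0=\delta_{\mu(X)}.
\end{equation}

His main result lifts \eqref{sub} to operators. Let $a_\iota$ be a bounded
operator on a Hilbert space $\cH_\iota$, with distribution $\mu_\iota$ at a
unit vector $\xi_\iota$, and let $\cH_\iota^0=\cH_\iota\ominus\C\xi_\iota$.
Here $\iota\in\{1,2\}$, and $\bi$ is the other index. The free product [14]
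$$
\cH=\C\xi\oplus\bigoplus_{n\geq1}\;\bigoplus_{\iota_1\neq\ldots\neq\iota_n}
\cH^0_{\iota_1}\otimes\ldots\otimes\cH^0_{\iota_n}
$$
is spanned by alternating {\it words}. The vector $\xi$ is the empty word, and
a letter from $\cH_\iota^0$ has {\it color} $\iota$. If a word $w$ does not
begin with color $\iota$, then $\C w\oplus(\cH_\iota^0\otimes w)$ is a copy of
$\cH_\iota$, and the operator $X_\iota$ acts on it as $a_\iota$. The variables
$X_1,X_2$ are free in the state $\varphi=\langle\,\cdot\,\xi,\xi\rangle$.

Let $\cK_\iota^0$ be the closed span of the words which end with color $\iota$,
and let $\cK_\iota=\C\xi\oplus\cK_\iota^0$. Since $X_1$ and $X_2$ act at the
left end of a word, $\cK_\iota$ reduces $X_\iota$ and $\cK_\iota^0$ reduces
$X_{\bi}$. On $\cK_\iota$ we thus have the operators
\begin{equation}\label{R}
R_\iota^{\od}=X_\iota|_{\cK_\iota},\qquad
R_{\bi}^{\ev}=1\oplus X_{\bi}|_{\cK_\iota^0},
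\end{equation}
which are written in [10] as sums of `orthogonal series'.

\medskip
{\sc Subordination for positive operators} [10].
{\it Let $X_1,X_2$ be positive. There are positive operators $y,Y$ on $\cH$
such that
\begin{enumerate}
\item $\sqrt{X_1}X_2\sqrt{X_1}=\sqrt{y}\,Y\sqrt{y}$, and $(y-1,Y-1)$ is
monotone independent w.r.t. $\varphi$;
\item $y$ has distribution $\mu_1$ and $Y$ has distribution
$\mu_2\boxslash\mu_1$;
\item $Y$ has the same distribution as the `subordination branch'
$Y_2=\sqrt{R_1^{\ev}}\,R_2^{\od}\sqrt{R_1^{\ev}}$.
\end{enumerate}
Moreover, the pair $(R_2^{\od}-1,R_1^{\ev}-1)$ on $\cK_2$ is s-free w.r.t.
$(\varphi,\psi)$, where $\psi$ is the state given by any unit vector of
$\cH_2^0$.}
\medskip

The second theorem of [10] concerns rooted graphs $\cG_1,\cG_2$ with spectral
distributions $\mu_1,\mu_2$. Let $\cI$ be monotone, boolean, orthogonal, s-free
or free independence. It has a multiplicative convolution $\times_\cI$ and a
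two-colored loop product $\cG_1\cI_\ell\,\cG_2$ with root $e$, which we recall
in Sections 2 and 5. We write $N_\mu(n)$ for the coefficient of $z^n$ in
$\eta_\mu$.

\medskip
{\sc Multiplication theorem} [10].
{\it Let $R_\iota$ be the adjacency matrix of the edges of color $\iota$ in
$\cG_1\cI_\ell\,\cG_2$, and let $Z=R_2R_1$. Then $(R_1-1,R_2-1)$ is
$\cI$-independent and
$$
N_Z(n)=N_{\mu_1\times_\cI\mu_2}(n)=|D_{2n}(e)|,\qquad n\geq1,
$$
where $D_{2n}(e)$ is the set of rooted alternating double return walks of
length $2n$.}
\medskip

The proofs in [10] use Bercovici's formula for the monotone convolution [2],
an expansion of mixed moments for the orthogonal convolution, a bijection on
bracketed words to compare branches, and a separate enumeration for each graph
product. We know of no other proof of the two theorems, although parts of them
have been revisited. Hasebe [5] derived a common formula for the monotone,
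boolean and orthogonal multiplicative convolutions from the conditionally free
$T$-transform, and Lenczewski [11] gave tensor and graph models for it. Lehner
and Szpojankowski [8] obtained the subordination function from boolean
cumulants. Jekel and Liu [6] reduced the additive counterpart [9] of the
subordination theorem to a composition of trees.

We deduce both theorems from one identity, Proposition 3.1. This identity is
Hasebe's formula, in a model equivalent to that of [11], but we check it
directly on a single vector. Explicit vectors were used in a similar spirit in
Haagerup's treatment of the $S$-transform [4]. The identity applies to free
variables because $\cH=\cK_2\otimes\cH_1$. This factorization is also known: it
is the comb decomposition of the free product in [1,9], and it underlies the
additive argument of [6]. Our contribution is the direct verification and the
reduction of both theorems to it. None of the results just mentioned is
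assumed, and neither is Biane's theorem.

Section 2 contains the definitions and a characterization of $\rho$.
Section 3 treats glued operators. The subordination theorem is proved in
Section 4 and the multiplication theorem in Section 5.

\section{Preliminaries}

All operators are bounded, and every Hilbert space has a distinguished unit
vector $\xi$. We denote by $\varphi$ its state, by $P$ the projection onto
$\C\xi$, and by a superscript $0$ the orthogonal complement of $\xi$. We set
$P^\perp=1-P$. The {\it distribution} of an operator $T$ is given by the moments
$\varphi(T^n)$. Near $z=0$ we define $\eta_T$, $\rho_T$ and $N_T$ by
$$
\frac{1}{1-\eta_T(z)}=\varphi\big((1-zT)^{-1}\big),\qquad
\eta_T(z)=z\rho_T(z)=\sum_{n\geq1}N_T(n)z^n .
$$

\begin{Lemma}
For $z$ near $0$, there is exactly one scalar $c$ for which the equation
\begin{equation}\label{vec}
T(\xi+zu)=c\,\xi+u
\end{equation}
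has a solution $u\perp\xi$, namely $c=\rho_T(z)$. Moreover,
$N_T(n)=\varphi\big(T(P^\perp T)^{n-1}\big)$.
\end{Lemma}
{\it Proof.}
The vector $u=\sum_{n\geq1}z^{n-1}(P^\perp T)^n\xi$ is a solution, with
$c=\sum_{n\geq1}z^{n-1}\varphi(T(P^\perp T)^{n-1})$. Conversely, \eqref{vec}
gives $(1-zT)(\xi+zu)=(1-zc)\xi$. Applying $(1-zT)^{-1}$ and pairing with
$\xi$, we get $1=(1-zc)\varphi((1-zT)^{-1})$, that is, $zc=\eta_T(z)$. For
$z=0$, \eqref{vec} gives $c=\varphi(T)=\rho_T(0)$.
\hfill$\blacksquare$

\begin{Remark}
{\rm If $R\xi=R^*\xi=\xi$, then $RT$, $TR$ and, for positive $R$, also
$\sqrt R\,T\sqrt R$ have the same distribution. Indeed, the $n$-th moment of
each is $\varphi((TR)^{n-1}T)$.}
\end{Remark}

We use the notions of independence in the form given in [9,10].

\begin{Definition}
{\rm Let $\mathcal A_\iota$ be the algebra generated by $r_\iota$, with no unit
adjoined, and let $\psi$ be a second state. Below, $c,c'\in\mathcal A_1$,
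$d\in\mathcal A_2$, and $w,w'$ lie in the unital algebra generated by all the
operators involved. The pair $(r_1,r_2)$ is
\begin{enumerate}
\item {\it monotone independent} if
$\varphi(wcdc'w')=\varphi(d)\varphi(wcc'w')$,
$\varphi(wcd)=\varphi(wc)\varphi(d)$ and $\varphi(dcw)=\varphi(d)\varphi(cw)$;
\item {\it boolean independent} if $\varphi$ factorizes on alternating products
of elements of $\mathcal A_1$ and $\mathcal A_2$;
\item {\it orthogonal} w.r.t. $(\varphi,\psi)$ if $\varphi(dw)=\varphi(wd)=0$
and
$$
\varphi(wcdc'w')=\psi(d)\big(\varphi(wcc'w')-\varphi(wc)\varphi(c'w')\big);
$$
\item {\it s-free} w.r.t. $(\varphi,\psi)$ if there is an idempotent $p$ with
$$
pr_2=r_2p=r_2,\quad \psi(p)=1,\quad
\varphi(wpw')=\varphi(ww')-\varphi(w)\varphi(w'),
$$
such that $\varphi$ vanishes on alternating products of elements of
${\rm alg}(1,r_1)\cap\ker\varphi$ and ${\rm alg}(p,r_2)\cap\ker\psi$.
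\end{enumerate}}
\end{Definition}

The monotone, boolean and orthogonal multiplicative convolutions are given by
\begin{equation}\label{conv}
\eta_{\mu_1\circlearrowright\mu_2}=\eta_{\mu_1}\circ\eta_{\mu_2},\qquad
\rho_{\mu_1\boxasterisk\mu_2}=\rho_{\mu_1}\rho_{\mu_2},\qquad
\rho_{\mu_1\angle\mu_2}=\rho_{\mu_1}\circ\eta_{\mu_2},
\end{equation}
and $\mu_1\boxtimes\mu_2$ is the distribution of $X_2X_1$. Spectral
distributions of graphs need not live on $\Rp$. For such distributions,
$\mu_1\boxslash\mu_2$ is defined in [10, Section 8] as the limit, in moments,
of the iterations
\begin{equation}\label{iter}
\mu_1\angle\mu_2,\quad \mu_1\angle(\mu_2\angle\mu_1),\quad
\mu_1\angle(\mu_2\angle(\mu_1\angle\mu_2)),\quad\ldots
\end{equation}
Section 4 will show that this limit exists and agrees with the definition in
the Introduction for compactly supported measures on $\Rp$.

Finally, we need some elementary consequences of \eqref{eta}. For a
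probability measure $\mu\neq\delta_0$ on $\Rp$, the function $\eta_\mu$ is an
analytic self-map of $\C\setminus\Rp$ which determines $\mu$. It is negative and
strictly increasing on $(-\infty,0)$. In particular, \eqref{sub} has at most
one solution $\sigma$.

\section{Glued operators}

Let $b$ act on $(\cF,\kappa)$ and let $b'$ act on $(\cF',\xi)$. We glue $\cF'$
to the distinguished vector of $\cH_1$, and a copy of $\cF$ to each direction
orthogonal to it. That is, we form
$$
\mathcal L=\cF'\oplus(\cF\otimes\cH_1^0),
$$
with distinguished vector $\xi$, and identify $\cH_1$ with the subspace
$\C\xi\oplus(\kappa\otimes\cH_1^0)$. Let
\begin{equation}\label{AB}
A=a_1\oplus1\ \text{ on }\ \cH_1\oplus\cH_1^\perp,\qquad
B=b'\oplus(b\otimes1).
\end{equation}

\begin{Proposition}
Near $0$ we have $\rho_{BA}=\rho_{b'}\cdot(\rho_{a_1}\circ\eta_b)$.
\end{Proposition}
{\it Proof.}
Put $\beta=\rho_b(z)$, $\beta'=\rho_{b'}(z)$ and $\alpha=\rho_{a_1}(z\beta)$.
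Lemma 2.1 gives $v\in\cF^0$, $v'\in\cF'^{\,0}$ and $u\in\cH_1^0$ with
$$
b(\kappa+zv)=\beta\kappa+v,\qquad b'(\xi+zv')=\beta'\xi+v',\qquad
a_1(\xi_1+z\beta u)=\alpha\xi_1+u .
$$
Take $f=\alpha v'+(\beta\kappa+v)\otimes u$, which is orthogonal to $\xi$. The
component of $\xi+zf$ in $\cH_1$ is $\xi+z\beta\,\kappa\otimes u$, and $A$ fixes
the remaining component $z(\alpha v'+v\otimes u)$. Hence
\begin{align*}
A(\xi+zf)&=\alpha(\xi+zv')+(\kappa+zv)\otimes u,\\
BA(\xi+zf)&=\alpha(\beta'\xi+v')+(\beta\kappa+v)\otimes u=\alpha\beta'\xi+f.
\end{align*}
By Lemma 2.1 again, $\rho_{BA}(z)=\alpha\beta'$.
\hfill$\blacksquare$

\medskip
Since $\rho_1=1$ and $\eta_1(z)=z$ for the identity operator, three special
cases give the three formulas \eqref{conv}:
\begin{center}
\begin{tabular}{lll}
{\it comb case}: & $(\cF',b')=(\cF,b)$, & $\eta_{BA}=\eta_{a_1}\circ\eta_b$;\\
{\it star case}: & $(\cF,b)=(\C,1)$, & $\rho_{BA}=\rho_{a_1}\rho_{b'}$;\\
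{\it orthogonal case}: & $(\cF',b')=(\C,1)$, & $\rho_{BA}=\rho_{a_1}\circ\eta_b$.
\end{tabular}
\end{center}
In the comb case, $\mathcal L=\cF\otimes\cH_1$ and $B=b\otimes1$. The next
proposition uses the same compression argument as [11, Section 3].

\begin{Proposition}
The pair $(A-1,B-1)$ is monotone independent in the comb case, boolean
independent in the star case, and orthogonal in the orthogonal case. Here
$\psi$ is given by any unit vector of $\cH_1^0$.
\end{Proposition}
{\it Proof.}
Let $E$ be the projection onto $\cH_1$. Then $E\xi=\xi$, and $c=EcE$ for every
$c\in\mathcal A_1$. So in the moment of an alternating product, each factor
$d\in\mathcal A_2$ may be replaced by $EdE$. Now $d=q(b')\oplus(q(b)\otimes1)$
for a polynomial $q$ with $q(1)=0$, and therefore
$$
EdE=\varphi(d)P+\psi(d)(E-P),\qquad \psi(d)=\langle q(b)\kappa,\kappa\rangle .
$$
In the three cases this equals $\varphi(d)E$, $\varphi(d)P$ and $\psi(d)(E-P)$,
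respectively, and in the last one $d\xi=d^*\xi=0$. Since
$\varphi(wPw')=\varphi(w)\varphi(w')$, we obtain conditions (1), (2) and (3) of
Definition 2.1.
\hfill$\blacksquare$

\section{Subordination operators and branches}

The subspace $\cH_1=\C\xi\oplus\cH_1^0$ of $\cH$ reduces $X_1$. We split $X_1$
accordingly into two commuting factors:
\begin{equation}\label{split}
X_1=\widetilde X_1y,\qquad y=a_1\oplus1,\qquad
\widetilde X_1=1\oplus X_1|_{\cH_1^\perp}.
\end{equation}
Detaching the last letter of a word that ends with color $1$ identifies
$\cK_1^0$ with $\cK_2\otimes\cH_1^0$. Thus
$$
\cK_1=\C\xi\oplus(\cK_2\otimes\cH_1^0),\qquad
\cH=\cK_2\oplus(\cK_2\otimes\cH_1^0)=\cK_2\otimes\cH_1 .
$$
These are the spaces $\mathcal L$ of the orthogonal and comb cases for
$\cF=\cK_2$. On both of them, $y$ is the operator $A$.

\begin{Lemma}
On $\cH=\cK_2\otimes\cH_1$ we have $X_2=R_2^{\od}\otimes1$ and
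$\widetilde X_1=R_1^{\ev}\otimes1$.
\end{Lemma}
{\it Proof.}
On $\cK_2\otimes\xi_1=\cK_2$, this is \eqref{R}. Let $w\in\cK_2$ be a word and
let $h\in\cH_1^0$. As $X_\iota$ acts only at the left end of a word,
$X_\iota(w\otimes h)=(X_\iota w)\otimes h$ unless $\iota=1$ and $w=\xi$. In
that case, both $\widetilde X_1$ and $R_1^{\ev}\otimes1$ fix $w\otimes h$.
\hfill$\blacksquare$

\begin{Proposition}
Let $\sigma_\iota$ be the distribution of the branch
$U_\iota=R_\iota^{\od}R_{\bi}^{\ev}$. Then, near $0$,
\begin{equation}\label{system}
\eta_{\mu_1\boxtimes\mu_2}=\eta_{\mu_1}\circ\eta_{\sigma_2},\qquad
\rho_{\sigma_\iota}=\rho_{\mu_\iota}\circ\eta_{\sigma_{\bi}}.
\end{equation}
Moreover, the sequence \eqref{iter} converges to $\sigma_1$ in moments.
\end{Proposition}
{\it Proof.}
Lemma 4.1 and \eqref{split} give
\begin{equation}\label{fact}
X_2X_1=(U_2\otimes1)\,y\ \text{ on }\cH,\qquad
R_2^{\ev}R_1^{\od}=\big(1\oplus(U_2\otimes1)\big)\,y\ \text{ on }\cK_1 .
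\end{equation}
These are the products $BA$ of the comb and orthogonal cases with $b=U_2$. The
second one has distribution $\sigma_1$ by Remark 2.1. So Proposition 3.1 gives
\eqref{system} for $\iota=1$, and the case $\iota=2$ is symmetric.

In particular, $\sigma_\iota=\mu_\iota\angle\sigma_{\bi}$. If
$\rho_\nu\equiv\rho_{\nu'}$ modulo $z^k$, then
$\rho_{\mu\angle\nu}\equiv\rho_{\mu\angle\nu'}$ modulo $z^{k+1}$ by
\eqref{conv}. Hence the $\rho$-transform of the $k$-th term of \eqref{iter}
agrees with $\rho_{\sigma_1}$ modulo $z^k$.
\hfill$\blacksquare$

\begin{Proposition}
The pair $(R_\iota^{\od}-1,R_{\bi}^{\ev}-1)$ is s-free w.r.t. $(\varphi,\psi)$,
where $\psi$ is given by any unit vector of $\cH_\iota^0$.
\end{Proposition}
{\it Proof.}
Take $p=P^\perp$. Since $R_{\bi}^{\ev}-1=(X_{\bi}-1)p$ on $\cK_\iota$, only the
vanishing condition needs proof. The two algebras consist of the operators
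$q(X_\iota)$ and $q(X_{\bi})p$, where $q$ is a polynomial, and we have
$\varphi(q(X_\iota))=\mu_\iota(q)$ and $\psi(q(X_{\bi})p)=\mu_{\bi}(q)$. Apply
an alternating product of centered elements to $\xi$. If the rightmost factor
is of the second kind, the result is $0$. Otherwise each factor in turn
prefixes a letter, $q(a_\iota)\xi_\iota\in\cH_\iota^0$ or
$q(a_{\bi})\xi_{\bi}\in\cH_{\bi}^0$, and the result is orthogonal to $\xi$.
\hfill$\blacksquare$

\medskip
{\it Proof of the subordination theorem.}
The factors $y$ and $\widetilde X_1$ are positive and commute, so
$\sqrt{X_1}=\sqrt y\,\widetilde X_1^{1/2}=\widetilde X_1^{1/2}\sqrt y$. Set
$$
Y=\widetilde X_1^{1/2}X_2\widetilde X_1^{1/2}=Y_2\otimes1,
$$
where the second equality is Lemma 4.1. This gives the decomposition in (1),
and also (3). The pair $(y,Y)$ is the comb case with $b=Y_2$, so Proposition 3.2
completes (1). The assertion on s-freeness is Proposition 4.2.

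Clearly $y$ has distribution $\mu_1$. By Remark 2.1, $Y_2$ has distribution
$\sigma_2$, which is therefore a compactly supported probability measure on
$\Rp$. By \eqref{system}, its mean is
$\rho_{\sigma_2}(0)=\rho_{\mu_2}(0)=\mu_2(X)$. If $\mu_1,\mu_2\neq\delta_0$,
then $\sigma_2\neq\delta_0$, and the first equation in \eqref{system} extends
analytically to $\C\setminus\Rp$. Thus $\sigma_2$ is the unique solution
$\mu_2\boxslash\mu_1$ of \eqref{sub}.

It remains to check \eqref{deg}. If $\mu_2=\delta_0$, then $\sigma_2$ has mean
zero, so $\sigma_2=\delta_0$. If $\mu_1=\delta_0$, then \eqref{system} gives
first $\eta_{\sigma_1}=0$ and then $\rho_{\sigma_2}=\mu_2(X)$, so
$\sigma_2=\delta_{\mu_2(X)}$. This proves (2).
\hfill$\blacksquare$

\begin{Remark}
{\rm The factorizations \eqref{fact} do not require positivity. By
Proposition 3.2, after subtracting units, the factors in the first are monotone
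independent and those in the second are orthogonal. All of them are unitary if
$a_1,a_2$ are. This recovers the monotone decomposition for bounded and unitary
operators in [10, Section 7] and the orthogonal decomposition of first order
branches in [10, Section 8].}
\end{Remark}

\section{Loop products of graphs}

Let $(\cG_\iota,e_\iota)$ be rooted graphs of bounded degree with vertex sets
$V_\iota$, and let $V_\iota^0=V_\iota\setminus\{e_\iota\}$. Loops and multiple
edges are allowed, and a loop contributes $1$ to the adjacency matrix $a_\iota$.
We take $\cH_\iota=l^2(V_\iota)$, with $\xi_\iota$ the indicator of $e_\iota$.

The vertices of the {\it free product} are the alternating words in letters
from $V_1^0$ and $V_2^0$, and its root $e$ is the empty word. For each word $w$
which does not begin with color $\iota$, the set $\{w\}\cup V_\iota^0w$ carries
a copy of $\cG_\iota$, rooted at $w$, whose edges have color $\iota$. The other
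four products are the subgraphs formed by the copy of $\cG_1$ rooted at $e$
together with
\begin{center}
\begin{tabular}{ll}
{\it comb}: & the copies of $\cG_2$ rooted at $e$ and at the letters of $V_1^0$;\\
{\it star}: & the copy of $\cG_2$ rooted at $e$;\\
{\it orthogonal}: & the copies of $\cG_2$ rooted at the letters of $V_1^0$;\\
{\it s-free}: & all copies rooted at words which end with color $1$.
\end{tabular}
\end{center}
The comb and star products belong to monotone and boolean independence,
respectively. The five loop products of [10] admit a common description.

\begin{Definition}
{\rm The {\it loop product} arises from the corresponding product by adding,
for $\iota=1,2$, a loop of color $\iota$ at every vertex that lies on none of
its copies of $\cG_\iota$. The set $D_{2n}(e)$ consists of the walks of length
$2n$ from $e$, with edge colors $1,2,1,2,\ldots$, whose second return to $e$
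occurs at the last step.}
\end{Definition}

{\it Proof of the multiplication theorem.}
The matrix $R_\iota$ acts as $a_\iota$ on each copy of $\cG_\iota$ and as the
identity on the other vertices. For the comb, star and orthogonal products,
$(R_1,R_2)$ is therefore the pair $(A,B)$ of \eqref{AB}, with $(b',b)$ equal to
$(a_2,a_2)$, $(a_2,1)$ and $(1,a_2)$, respectively. For the s-free product it
is $(R_1^{\od},R_2^{\ev})$, and for the free product it is $(X_1,X_2)$. The
independence and the equality $N_Z=N_{\mu_1\times_\cI\mu_2}$ follow from
Propositions 3.1--3.2 in the first three cases, and from Propositions 4.1--4.2
with Remark 2.1 in the fourth. In the free case they hold by construction.

By Lemma 2.1, $N_Z(n)$ counts the walks from $e$ with edge colors
$1,2,1,2,\ldots$ whose first return to $e$ at an even time occurs at time $2n$.
An edge between nonempty words never changes the color of the last letter.
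Hence an excursion from $e$ begins and ends with edges of the same color, and
if it is alternating, its length is odd. So the first return of an alternating
walk occurs at an odd time and the second at an even time. The walks counted
by $N_Z(n)$ are thus exactly those of $D_{2n}(e)$.
\hfill$\blacksquare$

\begin{Example}
{\rm As in [10, Section 9], let $\cG_2$ be the path on three vertices rooted at
its center, and let $\cG_1$ be the same graph with a loop at the root. Then
$\rho_{\mu_1}=1+2z$ and $\rho_{\mu_2}=2z$. Equations \eqref{system} become
$\rho_{\sigma_1}=1+2z\rho_{\sigma_2}$ and $\rho_{\sigma_2}=2z\rho_{\sigma_1}$,
and they give
$$
\rho_{\sigma_1}(z)=\frac1{1-4z^2},\qquad
\rho_{\mu_1\boxtimes\mu_2}(z)=\rho_{\sigma_1}(z)\rho_{\sigma_2}(z)
=\frac{2z}{(1-4z^2)^2}.
$$
Hence $|D_{4k+2}(e)|=4^k$ on the s-free loop product and
$|D_{4k}(e)|=2k\cdot4^{k-1}$ on the free product. The first two values in each
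case agree with those computed in [10]. Background on the free product of
graphs and its spectrum can be found in [1,7].}
\end{Example}

\end{document}
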